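\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{cor}[thm]{\bf Corollary}
\newtheorem{rem}[thm]{\bf Remark}
\newtheorem{ex}[thm]{\bf Example}

\newcommand{\pf}{\noindent{\bfseries Proof. }}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\td}{\widetilde}
\DeclareMathOperator{\low}{low}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\depth}{depth}
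\DeclareMathOperator{\coker}{coker}

\numberwithin{equation}{section}

\begin{document}
\title[Demazure subspaces and tangent cones]
{PBW filtrations of Demazure subspaces and tangent cones of Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the tangent cone of a Schubert variety in $GL_n/B$ need not be reduced or Cohen-Macaulay, and that its $h$-polynomial can have negative coefficients. This disproves conjectures of Li and Yong. Moreover, a tangent cone can require equations of degree at least $n^{(1/4-o(1))n}$, where a quadratic bound was conjectured. As an application, we show that the character formula given by the flagged RSK correspondence has no analogue for the PBW-graded Demazure subspaces of Verma modules.
\end{abstract}
\maketitle

\section{Introduction}

The Robinson-Schensted-Knuth (RSK) correspondence turns the standard bitableaux of a determinantal ring into the monomials supported on a simplicial complex, and in this way it computes the Hilbert series of the ring \cite{HT,St}. Kwon \cite{Kw} explained this in terms of crystals. He showed that RSK identifies two models for the crystal of the generalized Verma module $U(\mathfrak{u}_-)$ of a maximal parabolic subalgebra in type $A$, and that whether a matrix lies in a Demazure crystal depends only on its support. Since $\mathfrak{u}_-$ is abelian, the PBW degree of a vector is determined by its weight. So the Demazure characters, graded by PBW degree, have the form
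\begin{equation}\label{support}
\sum_{S\in\mathcal{F}}\ \prod_{\alpha\in S}\frac{qe^{-\alpha}}{1-qe^{-\alpha}},
\end{equation}
where $\mathcal{F}$ is a family of sets of positive roots.

Geometrically, \eqref{support} is the Hilbert series of the tangent cone of a Schubert variety in a Grassmannian. It has long been a problem to extend this picture to all flag varieties (see the survey \cite{WY2}). For permutations $v\leq w$, let $R_{v,w}$ be the coordinate ring of the tangent cone of $X_w\subset GL_n/B$ at $v$, and write its Hilbert series as $H_{v,w}(q)/(1-q)^{\ell(w)}$. Li and Yong \cite{LY2} conjectured that $R_{v,w}$ is Cohen-Macaulay, and that the coefficients of $H_{v,w}$ are non-negative and upper semicontinuous in $v$, like those of Kazhdan-Lusztig polynomials. Yong \cite{Y} conjectured that the Castelnuovo-Mumford regularity of $R_{v,w}$ is at most $(\ell(w)-\ell(v)-1)/2$ for $v<w$.

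These statements hold for Grassmannians, whose tangent cones were determined at all points in \cite{KR,Kr}, and more generally for covexillary $w$ \cite{LY1,LY2,Y}. The ring $R_{v,w}$ is also Cohen-Macaulay whenever the local equations of $X_w$ are homogeneous, which is the case if $w_0v$ avoids $321$ (see \cite{RRW,R}).

Our main result is that all of these conjectures are false, even for Schubert varieties that are complete intersections of Schubert divisors. We compute $H_{v,w}$ for an infinite family of pairs, and find that the depth of $R_{v,w}$ can be arbitrarily far below its dimension (Theorem \ref{main}). For one pair in $S_{14}$ we obtain
\begin{equation}\label{S14}
\begin{split}
H_{v,w}(q)={}&(1+q)(1+q+q^2)^5+5q^{10}+6q^{11}+2q^{12}+q^{13}\\
&+15q^{19}+15q^{20}-5q^{21}-5q^{22}-4q^{23}-4q^{24}.
\end{split}
\end{equation}
The cause is that arbitrarily many Schubert divisors can have the same tangent cone at $v$. The tangent cone of their intersection then reflects a Schubert problem in a smaller Grassmannian, with flags that are in general position as far as the number of solutions is concerned.

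Using this problem, we show that the number of standard tableaux of any square shape occurs as the multiplicity of a component of a tangent cone. We also show that a tangent cone can require an equation of degree at least $n^{(1/4-o(1))n}$ (Theorem \ref{large}). Hence the regularity has no polynomial bound, nor even an exponential one.

After increasing $n$, negative coefficients, embedded components and equations of superexponential degree all occur at $v=e$. There the tangent cone is dual to the PBW-graded Demazure subspace of a Verma module. We conclude that the graded character of such a subspace need not have the form \eqref{support} for any family $\mathcal{F}$ (Corollary \ref{nosupport}), although it always does at $q=1$ \cite{WY1}.

The closest precedent that we know is the observation in \cite{HPW,KW} that diagonal Gr\"obner degenerations of matrix Schubert varieties can be non-reduced. Those degenerations are not tangent cones of Schubert varieties, but ideals of principal minors appear there as they do here. Our computations use the Koszul complex as in elimination theory \cite{J}, and the geometric technique of Kempf, Lascoux and Weyman \cite{W}.

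Section 2 collects background on tangent cones and PBW filtrations. In Section 3 we construct two families of Schubert varieties from ideals of principal minors. Section 4 contains the computation of the Hilbert series, and Section 5 treats multiple components and equations of large degree.

\section{Preliminaries}
\subsection{Tangent cones of Schubert varieties}
We work over $\C$. Let $G=GL_n$. Let $B$, $B_-$, $U_-$ and $T$ be the subgroups of upper triangular, lower triangular, lower unitriangular and diagonal matrices. We identify $w\in S_n$ with the matrix having $1$ in the positions $(w(j),j)$. We write $e$ for the identity, $w_0$ for the longest element and $s_i$ for the transposition $(i\ i+1)$.

Let $X_w=\overline{BwB}/B$. For $v\leq w$, let $\m$ be the maximal ideal of the local ring of $X_w$ at $vB$, and put
$$R_{v,w}=\bigoplus_{i\geq 0}\m^i/\m^{i+1},\qquad \Hilb R_{v,w}=\frac{H_{v,w}(q)}{(1-q)^{\ell(w)}}.$$
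Every irreducible component of $\Spec R_{v,w}$ has dimension $\ell(w)$ \cite[B.6.6]{F2}. By an {\it equation of the tangent cone} we mean a minimal homogeneous generator of the kernel of ${\rm Sym}(\m/\m^2)\rightarrow R_{v,w}$.

For a finitely generated graded module $N$ over a positively graded polynomial ring $P$, we put $K(N)=\Hilb N/\Hilb P$. This is the alternating sum of the characters of the generators in a graded free resolution of $N$.

\subsection{Demazure subspaces}\label{Demazure}
Let $\U$ be the enveloping algebra of ${\rm Lie}\,U_-$, with Chevalley generators $f_i$ and PBW filtration $\U_{\leq 0}\subset \U_{\leq 1}\subset\cdots$. For a reduced expression $w=s_{i_1}\cdots s_{i_l}$, the {\it Demazure subspace} $\U_w$ is the span of the products $f_{i_1}^{m_1}\cdots f_{i_l}^{m_l}$ (cf. \cite{Kas}). Its graded character is
$$\ch_q\U_w=\sum_{i\geq 0}q^i\ch\left((\U_w\cap\U_{\leq i})/(\U_w\cap \U_{\leq i-1})\right).$$

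Regard $\U$ as the space of distributions on $U_-$ supported at the identity. Then $\U_{\leq i}$ is the annihilator of the $(i+1)$st power of the maximal ideal. The products $\exp(t_1f_{i_1})\cdots\exp(t_lf_{i_l})$ are dense in $X_w\cap U_-$, so $\U_w$ is the annihilator of the ideal of $X_w\cap U_-$. Therefore $\ch_q\U_w$ is the character of the graded dual of $R_{e,w}$.

\subsection{Lowest forms}
Let $P=\C[x_1,\ldots,x_s]$, where $x_i$ has a positive integer weight $\omega_i$. For $f\neq 0$, let $\low(f)$ be its non-zero homogeneous component of least weight, say $o$, and put
$$\td{f}=t^{-o}f(t^{\omega_1}x_1,\ldots,t^{\omega_s}x_s)\in P[t].$$
For an ideal $I\subset P$, let $\low(I)$ and $\td{I}$ be generated by all $\low(f)$ and all $\td f$ with $f\in I$, respectively. Then $t$ is a non-zero-divisor on $P[t]/\td{I}$, and the quotient by $t$ is $P/\low(I)$ (cf. \cite[\S 15.8]{E}). If $g_1,\ldots,g_l$ generate $I$, then $\td{I}=(\td{g}_1,\ldots,\td{g}_l):t^\infty$. When all weights are $1$, the ideal $\low(I)$ defines the tangent cone at the origin.

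\begin{lem}\label{flat}
Let $P'$ be a polynomial ring with all weights equal to $1$, and let $\varphi:P\rightarrow P'$ be a homomorphism. Suppose that the forms $\low\varphi(x_i)$ have degrees $\omega_i$ and form a regular sequence. Make $P'$ a $P$-algebra by $x_i\mapsto\low\varphi(x_i)$. Then $P'$ is a graded free $P$-module, and for every ideal $I\subset P$,
$$P'/\low(\varphi(I)P')\simeq P'\otimes_P P/\low(I).$$
\end{lem}
\pf A polynomial ring is free over the subring generated by a homogeneous regular sequence. Make $P'[t]$ a $P[t]$-algebra by $x_i\mapsto\td{\varphi(x_i)}$. Let $F$ be a free resolution of $P[t]/\td{I}$, and let $F'=P'[t]\otimes_{P[t]} F$.

The complex $F/tF$ resolves $P/\low(I)$, so $F'/tF'=P'\otimes_P(F/tF)$ is acyclic. Hence $t$ is a non-zero-divisor on $H_0(F')=P'[t]/\td{I}P'[t]$. The ideals $\td{I}P'[t]$ and $\td{\varphi(I)P'}$ agree after inverting $t$, so they are equal. Now put $t=0$. \qed

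\section{Principal minors and Schubert varieties}
In this section we attach two tangent cones to an ideal of principal minors. The first gives examples with small $n$, and the second gives examples at $v=e$.

\subsection{Two ideals}\label{ideals}
Fix integers $r,m\geq 1$ and $0=k_0<k_1<\cdots<k_m=k$ with $k_j-k_{j-1}\geq 2$. Put $p=r+k$. Let
$$M=\begin{pmatrix}\bc&\bb\\ \ba&\bz\end{pmatrix}$$
be a $p\times p$ matrix of variables, where $\bc$ is $r\times r$. Let $\Delta_i$ denote the upper left $i\times i$ minor of a matrix, and define
$$J=(\Delta_{r+k_0}(M),\ldots,\Delta_{r+k_m}(M))\subset\C[M].$$

These minors are the essential equations of the matrix Schubert variety of
$$u=s_{r+k_0}s_{r+k_1}\cdots s_{r+k_m}.$$
By \cite[Proposition 3.3 and Lemma 3.10]{F1}, $J$ is prime of height $m+1$, and for $n>p$ the same minors of an $n\times n$ matrix generate the ideal of $\overline{B_-uB}$. Thus $X_{w_0u}$ is cut out, as a scheme, by the functions $g\mapsto\Delta_{r+k_j}(w_0g)$.

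Let $x_j$ be the $r\times r$ matrix obtained by multiplying the first $k_j$ columns of $\bb$ by the first $k_j$ rows of $\ba$, so that $x_0=0$. Setting $\bz=1$ in $J$, we get
$$I=\left(\det(\bc-x_0),\ldots,\det(\bc-x_m)\right)\subset\C[\ba,\bb,\bc].$$

For $I$, we give every variable weight $1$. For $J$, we give the entries of $\ba,\bb,\bc$ weight $2$ and the entries of $\bz$ weight $1$.

\begin{lem}\label{top}
The ideals $\low(I)$ and $\low(J)$ are spanned by the components of highest degree in $\bc$ of the elements of $I$ and $J$, respectively. In particular they are homogeneous in $\bc$, and their parts of degree zero in $\bc$ are $I\cap\C[\ba,\bb]$ and $J\cap\C[\ba,\bb,\bz]$.
\end{lem}
\pf Both $I$ and $J$ are homogeneous for $\deg'=\deg_{\ba}+\deg_{\bb}+2\deg_{\bc}$, and $J$ is also homogeneous for the total degree $\deg$. The weight of a monomial is
\begin{equation}\label{weights}
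\deg'-\deg_{\bc}\ \ \text{for $I$},\qquad \deg+\deg'-\deg_{\bc}\ \ \text{for $J$}.
\end{equation}
So the lowest form of a homogeneous element is its component of highest degree in $\bc$. \qed

\subsection{The first family}

\begin{prop}\label{slice}
Let $n=2r+k$, let $w=w_0u$, and let $v$ be the longest element of $S_r\times S_k\times S_r$. Then $v\leq w$, the ideal $I$ is prime of height $m+1$, and $R_{v,w}$ is a polynomial ring over $\C[\ba,\bb,\bc]/\low(I)$.
\end{prop}
\pf The cell $B_-vB/B$ is parametrized by the matrices $g$ with
$$w_0g=\begin{pmatrix}\bc&\bb&1\\ \ba&1&0\\ 1&0&0\end{pmatrix},$$
and the origin corresponds to $v$. The neighborhood $vU_-B/B$ of $v$ is the product of this cell with the group $B\cap vU_-v^{-1}$, which acts on the left (cf. \cite[Lemma A.4]{KL}). The functions $\Delta_{r+k_j}(w_0g)$ are invariant under this group, and they restrict to $\det(\bc-x_j)$ on the cell. So the part of $X_w$ in this neighborhood is the product of an affine space with $\Spec\C[\ba,\bb,\bc]/I$. The latter contains the origin, and all the assertions follow. \qed

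\subsection{The second family}
Now let $n=4p$. Let $w\in S_n$ agree with $w_0u$ in the first $n-p-r$ positions, and let its last $p+r$ values be
\begin{equation}\label{tail}
r,r-1,\ldots,1,\quad p,p-1,\ldots,r+1,\quad p+r,p+r-1,\ldots,p+1.
\end{equation}

\begin{prop}\label{identity}
There is a polynomial ring $P'$ generated in degree one, which is a graded free algebra over $\C[M]$, such that
$$R_{e,w}\simeq P'\otimes_{\C[M]}\C[M]/\low(J).$$
The isomorphism is $T$-equivariant, where $T$ scales the rows and the columns of $M$ independently. The codimension of $\Spec R_{e,w}$ in $\Spec P'$ is $m+1$.
\end{prop}
\pf Let $\Gamma$ be the set of positions $(n+1-a,b)$ with $1\leq a,b\leq p$ and $\min(a,b)\leq r$. Let $X\subset G/B$ be the subscheme defined by
$$(g^{-1})_{ij}=0\ \ \text{for $(i,j)\in\Gamma$},\qquad \Delta_{r+k_j}(w_0g)=0\ \ \text{for $0\leq j\leq m$}.$$
Since $\Gamma$ is closed under moving down and to the left, $X$ is well-defined and $B$-stable.

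Write an element of $U_-$ as $g=(1-Y)^{-1}$. Let $P'$ be the polynomial ring in the entries of the strictly lower triangular matrix $Y$ outside $\Gamma$, and set the entries in $\Gamma$ equal to zero. Define $\varphi:\C[M]\rightarrow P'$ by $\varphi(M_{ab})=g_{n+1-a,b}$. Then
$$X\cap U_-=\Spec P'/\varphi(J)P'.$$
Divide $Y$ into blocks $Y^{ij}$ according to $n=p+2p+p$, and put $L_i=(1-Y^{ii})^{-1}$. Up to the order of its rows, $\varphi(M)$ is
\begin{equation}\label{corner}
L_3(Y^{31}+Y^{32}L_2Y^{21})L_1.
\end{equation}

\textsc{Step 1}. We show that $X\cap U_-=X_w\cap U_-$ as schemes. Where $Y^{32}$ has rank $p$, the matrix \eqref{corner} is a surjective affine function of $Y^{21}$. So this open part of $X\cap U_-$ is an affine bundle over the product of $\Spec\C[M]/J$ with an open subset of an affine space, and it is integral of codimension $m+1$ in $\Spec P'$.

The locus where $Y^{32}$ has smaller rank has codimension $p+1>m+1$. It therefore contains no component of a scheme defined by $m+1$ equations. Thus $X\cap U_-$ is an irreducible and generically reduced complete intersection, and so it is integral.

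Every component of $X$ is a Schubert variety and meets $U_-$. Hence $X$ is irreducible, of codimension $m+1+|\Gamma|$ in $G/B$. By \eqref{tail}, we have $wB\in X$ and
$$\ell(w_0)-\ell(w)=m+1+rp+r(p-r)=m+1+|\Gamma|.$$
This proves the claim.

\textsc{Step 2}. We check the hypothesis of Lemma \ref{flat}. The lowest form of $\varphi(M_{ab})$ is $(Y^2)_{n+1-a,b}$ if $\min(a,b)\leq r$, and it is the variable $Y_{n+1-a,b}$ otherwise. These forms have the required degrees.

It suffices to show that they form a regular sequence after the diagonal blocks of $Y$ are set to zero. The quadrics then become
$$\sum_{l=1}^{2p}Y_{n+1-a,\,p+l}\,Y_{p+l,\,b}.$$
Give the two factors the auxiliary weights $(l-2a)^2$ and $(l-2b)^2$. The unique term of least weight has $l=a+b$. These terms and the linear forms above are pairwise coprime monomials, so the sequence is regular.

Lemma \ref{flat} now gives the isomorphism. It is equivariant because each $\varphi(M_{ab})$ is a weight vector. Finally, the row indices $n+1-a$ are distinct from the column indices $b$, so $T$ scales the rows and columns independently. \qed

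\section{Hilbert series of tangent cones}
In this section we take $r=2$ and $m\geq 4$. Modulo $\det\bc$, the generators of $I$ and $J$ then have degree one in $\bc$. We first treat ideals of this form in general.

\subsection{A determinantal module}\label{setting}
Let $A$ be a polynomial ring with positive weights, and let $d_1,\ldots,d_m>\delta\geq 1$ be integers. Let
$$y=(c_{11},c_{12},c_{21},c_{22},t)$$
be a column of variables of weights $\delta,\delta,\delta,\delta,-1$. Let $\Phi$ be an $m\times 5$ matrix over $A$ such that the $j$th entry of $\Phi y$ is homogeneous of weight $d_j$. All entries of $\Phi$ then have positive weight. We assume the following condition.
\begin{itemize}
\item[($*$)] For any linearly independent $\eta,\eta'\in\C^5$, the $2m$ entries of $\Phi\eta$ and $\Phi\eta'$ have a common zero set of codimension $2m$ in $\Spec A$.
\end{itemize}
It follows that the zero set of $\Phi\eta$ has codimension $m$ for every $\eta\neq 0$. Indeed, using the action of $\C^*$ given by the weights, a component of smaller codimension would degenerate to one through the origin, for an eigenvector $\eta$. Adding the $m$ equations $\Phi\eta'=0$ would then contradict ($*$).

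Let $E$ be a graded vector space with a basis of weights $d_1,\ldots,d_m$. Let $W$ have the basis dual to $y$, of weights $-\delta,-\delta,-\delta,-\delta,1$. We view $\Phi$ as a weight-preserving map $E\otimes W\rightarrow A$, and define
$$N=\coker\left(\Lambda^4E\otimes W\otimes A\longrightarrow\Lambda^3E\otimes A\right),$$
where the map is induced by $\Lambda^4E\rightarrow\Lambda^3E\otimes E$ and $\Phi$.

We write $s_\lambda(E)$ for the Schur function evaluated at $q^{d_1},\ldots,q^{d_m}$, and likewise for $W$ and for the elementary and complete symmetric functions $e_i$ and $h_i$. Put $h_{\leq i}=\sum_{0\leq j\leq i}h_j$, and
\begin{equation*}
\begin{split}
\Sigma_1&=\sum_{i=4}^m(-1)^ie_i(E)\left(h_{\leq i-5}(W)-q^{2\delta}h_{\leq i-4}(W)\right),\\
\Sigma_2&=\sum_{m\geq\lambda_1\geq\lambda_2\geq 4}(-1)^{\lambda_1+\lambda_2}s_{\lambda'}(E)\,s_{(\lambda_1-4,\lambda_2-4)}(W),
\end{split}
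\end{equation*}
where $\lambda'$ is the conjugate of $\lambda=(\lambda_1,\lambda_2)$.

\begin{lem}\label{module}
We have $N\neq 0$, $\dim N\leq \dim A-2m+6$, and
$$K(N)=\sum_{i=3}^m(-1)^{i-3}e_i(E)h_{i-3}(W)+q^{1-4\delta}\Sigma_2.$$
\end{lem}
\pf First let $A={\rm Sym}(E\otimes W)$, with $\Phi$ the generic matrix. Let $0\rightarrow\mathcal{S}\rightarrow W\rightarrow\mathcal{Q}\rightarrow 0$ be the tautological sequence on $\Gr(2,W)$. Let $Z\subset\Gr(2,W)\times\Spec A$ be the locus where $\mathcal{S}\subset\ker\Phi$. By \cite[Theorems 5.1.2 and 5.4.1]{W}, there is a minimal $GL(E)\times GL(W)$-equivariant complex $F$ with
$$F_i=\bigoplus_jH^j\left(\Gr(2,W),\Lambda^{i+j}(E\otimes\mathcal{S})\otimes\det\mathcal{Q}^{-1}\right)\otimes A$$
and $H_{-i}(F)=H^i(Z,\det\mathcal{Q}^{-1})$.

By the dual Cauchy formula, $\Lambda(E\otimes\mathcal{S})=\bigoplus_\lambda S_{\lambda'}E\otimes S_\lambda\mathcal{S}$. We apply Bott's theorem to the weight $(-1,-1,-1,\lambda_1,\lambda_2)$. Adding $(4,3,2,1,0)$ gives $(3,2,1,\lambda_1+1,\lambda_2)$, so only two kinds of $\lambda$ contribute:
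\begin{itemize}
\item[(1)] $\lambda_1\geq 3$ and $\lambda_2=0$, with $H^3=S^{\lambda_1-3}W$;
\item[(2)] $\lambda_1\geq\lambda_2\geq 4$, with $H^6=S_{(\lambda_1-4,\lambda_2-4)}W\otimes\det W$.
\end{itemize}
Thus $F$ lies in degrees $0,\ldots,2m-6$, and it resolves a module supported where ${\rm rank}\,\Phi\leq 3$. We have $F_0=\Lambda^3E\otimes A$ and $F_1=\Lambda^4E\otimes W\otimes A$. The map $F_1\rightarrow F_0$ is non-zero by minimality, and by Pieri's rule an equivariant map between these modules is unique up to a scalar. Hence $F$ resolves $N$.

Now specialize $F$ to the given ring $A$. The resulting complex has $H_0=N$, and it is exact where ${\rm rank}\,\Phi\geq 4$. Since $\dim\Gr(2,W)=6$, condition ($*$) shows that the remaining locus has codimension at least $2m-6$, which is the length of the complex. By the acyclicity lemma \cite[Lemma 20.11]{E}, the complex is still a resolution of $N$. This gives the dimension bound and the formula. Finally, $N\neq 0$ because the entries of $\Phi$ have positive weight. \qed

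\subsection{A quadric and linear equations}
Let $P=A[\bc]$, and let $L\subset P$ be generated by $\det\bc$ and the entries of $\Phi y$ at $t=1$. Put $R=P/\low(L)$.

\begin{prop}\label{formula}
We have $\dim R=\dim P-m-1$, and $R$ has an associated prime of height at least $2m-2$ in $P$. Moreover,
\begin{equation}\label{K}
K(R)=(1-q^{2\delta})\prod_{j=1}^m(1-q^{d_j})+(q^{-\delta}-1)^4(q-1)\left(\Sigma_1-q^{1-2\delta}\Sigma_2\right).
\end{equation}
The leading term of $K(R)$ is $-\binom{m-1}{3}q^{2\sigma-(m-2)(\delta-1)}$, where $\sigma=d_1+\cdots+d_m$.
\end{prop}
\pf We grade $S=P[t]=A[y]$ both by weight and by degree in $y$. Let $\cR=S/\td{L}$, so that $R=\cR/t\cR$. Let $V\subset\PP^4\times\Spec A$ be defined by $\det\bc=0$ and $\Phi y=0$.

The fibers of $V$ over the quadric $\det\bc=0$ have codimension $m$ in $\Spec A$. Hence $V$ has codimension $m+1$, and $V\cap\{t=0\}$ has codimension $m+2$. So $V$ is a complete intersection, and $t$ is a non-zero-divisor on $\cO_V$. It follows that
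$$\td{L}=(\det\bc,\Phi y):t^\infty=(\det\bc,\Phi y):(y)^\infty.$$
In other words, $\cR$ is the image of $S$ in $\cR'=\bigoplus_{a\geq 0}H^0(V,\cO_V(a))$. In particular, $\dim R=\dim V=\dim P-m-1$.

Let $\langle 2\delta\rangle$ denote raising weights by $2\delta$. The Koszul resolution of $\cO_V$ has terms
$$\cK_i=\Lambda^iE\otimes\cO(-i)\ \oplus\ \Lambda^{i-1}E\otimes\cO(-i-1)\langle 2\delta\rangle.$$
A line bundle on $\PP^4$ has cohomology only in degrees $0$ and $4$, and $H^4(\PP^4,\cO(-5-j))=S^jW\otimes\det W$. Thus $H^4(\cK_i(a))=0$ unless $i\geq 4+a$. For $a\geq 0$, the hypercohomology spectral sequence gives the following facts:
\begin{itemize}
\item[(1)] $\cO_V(a)$ has no higher cohomology;
\item[(2)] $\cR_a=\cR'_a$ for $a>0$;
\item[(3)] $\cR'_0/\cR_0$ is the cokernel of $H^4(\cK_5)\rightarrow H^4(\cK_4)$.
\end{itemize}
Only the second summand of $\cK_4$ contributes to $H^4(\cK_4)$, and only the second summand of $\cK_5$ maps to it. This map is contraction with $\Phi y$. So we have an exact sequence
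\begin{equation}\label{ses}
0\longrightarrow\cR\longrightarrow\cR'\longrightarrow N\otimes\det W\langle 2\delta\rangle\longrightarrow 0,
\end{equation}
whose last term has degree zero in $y$.

Multiplication by $t$ is injective on $\cR'$ and zero on $N$. By the snake lemma, $N$ embeds in $R$ up to a shift. Lemma \ref{module} then gives an associated prime of height at least $4+(2m-6)$ in $P$.

Let $\tau$ record the degree in $y$. By (1), the Hilbert series of $\cR'$ is an Euler characteristic, and the Koszul resolution gives
\begin{equation*}
\begin{split}
\frac{\Hilb\cR'}{\Hilb A}={}&\frac{(1-\tau^2q^{2\delta})\prod_j(1-\tau q^{d_j})}{(1-\tau q^\delta)^4(1-\tau q^{-1})}\\
&+q^{1-4\delta}\sum_{a\geq 0}\tau^a\sum_i(-1)^ie_i(E)\left(h_{i-5-a}(W)-q^{2\delta}h_{i-3-a}(W)\right).
\end{split}
\end{equation*}
By \eqref{ses}, we obtain $\Hilb\cR/\Hilb A$ by subtracting $q^{1-2\delta}K(N)$. A bigraded free resolution of $\cR$ over $S$ reduces modulo $t$ to a resolution of $R$ over $P$. So we obtain $K(R)$ by multiplying by $(1-\tau q^\delta)^4(1-\tau q^{-1})$ and putting $\tau=1$. The first sum in $K(N)$ cancels the terms $h_{i-3-a}$ with $a=0$, and \eqref{K} follows.

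It remains to find the leading term. The leading term of $s_{(a,b)}(W)$ is $\binom{b+3}{3}q^{a-\delta b}$. Since $d_j>\delta$, adding a box to $\lambda$ strictly increases the degree of the corresponding summand of $\Sigma_2$. Hence the leading term of $q^{1-2\delta}\Sigma_2$ comes from $\lambda=(m,m)$, and it is
$$\binom{m-1}{3}q^{D},\qquad D=2\sigma+(m-4)(1-\delta)+1-2\delta.$$
Both $\Sigma_1$ and the first product in \eqref{K} have degree at most $\sigma+2\delta+m-4$, which is smaller than $D$ by $\sigma-m\delta+1>0$. The leading term of $(q^{-\delta}-1)^4(q-1)$ is $q$. Since $D+1=2\sigma-(m-2)(\delta-1)$, the last assertion follows. \qed

\subsection{Verification of the condition $(*)$}
Let $r=2$. Subtracting multiples of $\det\bc$ from the other generators puts $I$ and $J$ in the form of $L$. For $I$ we have
$$A=\C[\ba,\bb],\qquad \delta=1,\qquad d_j=3,$$
and for $J$ we have
$$A=\C[\ba,\bb,\bz],\qquad \delta=2,\qquad d_j=k_j+5.$$

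\begin{lem}\label{starI}
Condition $(*)$ holds for $I$ when $k_j=2j$.
\end{lem}
\pf Write $\eta=(c,t)$, where $c$ is a $2\times 2$ matrix. The $j$th entry of $\Phi\eta$ is $\ell_\eta(x_j)$, where
$$\ell_\eta(x)=-{\rm tr}({\rm adj}(c)\,x)+t\det x.$$
If $\eta$ and $\eta'$ are independent, then $\ell_\eta$ and $\ell_{\eta'}$ are non-proportional irreducible polynomials. So they define a surface $\Omega$ in the space of $2\times 2$ matrices.

The difference $x_j-x_{j-1}$ is the product of the $j$th $2\times 2$ blocks of $\bb$ and $\ba$. Multiplication of two $2\times 2$ matrices has fibers of dimension $4$ over non-zero matrices, and of dimension $5$ over zero. Hence the preimage of any translate of $\Omega$ has dimension at most $6$. Choosing the blocks one pair at a time, we see that the locus $x_1,\ldots,x_m\in\Omega$ has dimension at most $6m=\dim A-2m$. It is non-empty and defined by $2m$ equations, so its codimension is $2m$. \qed

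\begin{lem}\label{starJ}
Condition $(*)$ holds for $J$ when $k_j=3j$.
\end{lem}
\pf Number the rows and columns of $M$ by $-1,0,1,\ldots,k$, and set $\bc=0$. For $\alpha,\beta\in\{-1,0\}$, let $\Theta^j_{\alpha,\beta}$ be the minor with rows $\alpha,1,\ldots,3j$ and columns $\beta,1,\ldots,3j$. Let $\Theta^j$ be the minor with rows and columns $-1,0,\ldots,3j$. Up to an order and signs that do not depend on $j$, the $j$th row of $\Phi$ is
\begin{equation}\label{five}
\Theta^j_{0,0},\quad\Theta^j_{-1,0},\quad\Theta^j_{0,-1},\quad\Theta^j_{-1,-1},\quad\Theta^j.
\end{equation}

The group $GL_2\times GL_2$ acts on the rows of $\bb$ and the columns of $\ba$. It changes $\eta=(c,t)$ by left and right multiplication of $c$, up to a scalar. At least one of $\eta,\eta'$ has $c\neq 0$. So, after acting by this group and changing the basis $\eta,\eta'$, we may assume that $\Theta^j_{0,0}$ occurs in $(\Phi\eta)_j$ and does not occur in $(\Phi\eta')_j$.

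Let $\psi(s)=\max_{j\in\Z}(6js-9j^2)$. For an integer $s$, we have $\psi(s)=6js-9j^2$ exactly when $|s-3j|\leq 1$. Give the entry of $M$ in position $(a,b)$ the auxiliary weight $\psi(a+b)$. For a large number $\kappa$, add $\kappa$ to the weights in row $0$, and add $2\kappa$ to those in row $-1$ and to those in column $-1$. The five minors \eqref{five} then receive the extra weights $\kappa,2\kappa,\ldots,5\kappa$. So the part of least weight of a linear combination of them comes from the first minor that occurs.

The sum of $a+b$ over the entries of a term is the same for all terms of a given minor. The antidiagonal term of each minor in \eqref{five} lies in the band $|a+b-3j|\leq 1$. Hence the part of least weight of the minor is the sum of its terms lying in this band.

For $\Theta^j_{0,0}$, this part is the determinant of a generic tridiagonal matrix of size $3j+1$, up to sign. It is irreducible, since a factorization would split the rows and columns into two groups not joined by any entry of the band. For the next three minors, the part has the same degree but omits row $0$ or column $0$. For $\Theta^j$ it is a monomial. None of these four is divisible by the first.

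Thus the parts of least weight of $(\Phi\eta)_j$ and $(\Phi\eta')_j$ are coprime. The bands for different $j$ are disjoint, so these $2m$ parts generate an ideal of height $2m$. Passing to an initial ideal preserves dimension, so the $2m$ entries also generate an ideal of height $2m$, at least locally at the origin. For a global statement, note that every term of $\Theta^j_{\alpha,\beta}$ or $\Theta^j$ has the same degree $3j$ in the entries of the rows $1,\ldots,k$, and the same degree in the entries of the columns $1,\ldots,k$. The sum of these two gradings is positive on $A$. So the $2m$ entries are homogeneous for a positive grading, and ($*$) follows. \qed

\subsection{Negative coefficients and embedded components}

\begin{thm}\label{main}
Let $r=2$ and $m\geq 4$. Let $(v,w)$ be either
\begin{itemize}
\item[(a)] the pair in $S_{2m+4}$ given by Proposition \ref{slice} with $k_j=2j$, or
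\item[(b)] the pair $(e,w)$ in $S_{12m+8}$ given by Proposition \ref{identity} with $k_j=3j$.
\end{itemize}
Then $(1-q)^{m+1}H_{v,w}(q)$ is given by {\rm (\ref{K})}, with $(\delta,d_j)=(1,3)$ in case {\rm (a)} and $(\delta,d_j)=(2,3j+5)$ in case {\rm (b)}. In both cases,
\begin{itemize}
\item[(1)] the leading coefficient of $H_{v,w}$ is $(-1)^m\binom{m-1}{3}$, which is negative for odd $m$;
\item[(2)] $R_{v,w}$ has an embedded prime, and $\dim R_{v,w}-\depth R_{v,w}\geq m-3$.
\end{itemize}
\end{thm}
\pf By Lemmas \ref{starI} and \ref{starJ}, Proposition \ref{formula} applies to $I$ in case (a) and to $J$ in case (b). By Propositions \ref{slice} and \ref{identity}, we have $R_{v,w}=P'\otimes_PR$. Here $P'$ is a polynomial ring generated in degree one and free over $P$, and $R_{v,w}$ has codimension $m+1$ in $P'$.

A free extension preserves graded resolutions, so $K(R)=(1-q)^{m+1}H_{v,w}(q)$. This gives the formula and (1). A free extension also preserves inclusions of modules and their codimensions. So $R_{v,w}$ has an associated prime of height at least $2m-2=(m+1)+(m-3)$ in $P'$. Since all minimal primes have height $m+1$, we obtain (2). \qed

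\begin{ex}{\rm
In case (a), we have $W=(q^{-1},q^{-1},q^{-1},q^{-1},q)$ and $\deg H_{v,w}=5m-1$. For $m=4$,
\begin{equation*}
\begin{split}
v&=(2,1,10,9,8,7,6,5,4,3,12,11),\\
w&=(12,10,11,8,9,6,7,4,5,2,3,1).
\end{split}
\end{equation*}
Here $\Sigma_1=-q^{14}$ and $\Sigma_2=q^{24}$, so that
$$H_{v,w}(q)=(1+q)(1+q+q^2)^4+q^{10}+q^{19}.$$
The gap between the last two terms already shows that $R_{v,w}$ is not Cohen-Macaulay. For $m=5$,
\begin{equation*}
\begin{split}
v&=(2,1,12,11,10,9,8,7,6,5,4,3,14,13),\\
w&=(14,12,13,10,11,8,9,6,7,4,5,2,3,1),\\
\Sigma_1&=-5q^{14}-q^{15}+4q^{16}+q^{17}+q^{18},\\
\Sigma_2&=15q^{24}-20q^{26}+q^{28}+4q^{30},
\end{split}
\end{equation*}
and we obtain \eqref{S14}.}
\end{ex}

\begin{rem}{\rm
Upper semicontinuity means that $H_{v,w}-H_{v',w}$ has non-negative coefficients for $v\leq v'\leq w$. Since $H_{w,w}=1$, it fails for every odd $m\geq 5$.}
\end{rem}

\section{Standard tableaux and equations of large degree}
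Now we let $r\geq 2$ vary. Let $N_r$ be the number of standard tableaux of shape $(r^r)$. It equals the degree of $\Gr(r,2r)$ in the Pl\"ucker embedding \cite[Example 14.7.11]{F2}. By the hook length formula,
\begin{equation}\label{growth}
N_r\geq\frac{(r^2)!}{(2r)^{r^2}}=r^{(1-o(1))r^2}.
\end{equation}

\subsection{A Schubert problem}

\begin{lem}\label{count}
Let $m=r^2-1$ and $k_j=2j$. For general $(\ba,\bb)$, the equations $\det(\bc-x_j)=0$ $(0\leq j\leq m)$ define $N_r$ reduced points $\bc$.
\end{lem}
\pf Identify an $r\times r$ matrix $x$ with the row space of $(1\ \ x)$ in $\Gr(r,2r)$. The complement $D_\infty$ of this chart has dimension $r^2-1=m$. Let $D_x$ be the hyperplane section consisting of the subspaces that meet $x$ non-trivially. The row space $\Lambda$ of $(\mu\ \ \nu)$ lies in $D_x$ if and only if $\det(\nu-\mu x)=0$.

Fix $\Lambda$, and let $s={\rm rank}\,\mu$. Choose invertible matrices $g_1,g_2,g_3$ such that $g_1\mu g_2={\rm diag}(1_s,0)$ and the last $r-s$ rows of $g_1\nu g_3$ are $(0\ \ 1)$. Then $\Lambda\in D_x$ if and only if the upper left $s\times s$ block of $g_1\nu g_3-g_2^{-1}xg_3$ is singular.

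Let $\xi$ be a further $r\times r$ matrix of variables, and consider the conditions
$$\Lambda\in D_{\xi+x_j}\qquad(0\leq j\leq m)$$
on $(\xi,\ba,\bb)$. If $s=0$, they have no solution. If $s\geq 1$, they are the pullback, under a surjective affine map, of the equations $I$ with $s$ in place of $r$. By Proposition \ref{slice}, they then have codimension $m+1$.

Since $\dim D_\infty=m$, it follows that $\bigcap_jD_{\xi+x_j}$ does not meet $D_\infty$ for general $(\xi,\ba,\bb)$. This intersection is then both projective and affine, so it is finite. Its length is $N_r$ by B\'ezout's theorem. After translation by $\xi$, it is the fiber of $\Spec\C[\ba,\bb,\bc]/I$ over $(\ba,\bb)$. As $I$ is prime and the characteristic is zero, a general fiber is reduced. \qed

\subsection{Multiple components and equations}

\begin{thm}\label{large}
Let $r\geq 2$.
\begin{itemize}
\item[(1)] For $n=2r^2+2r-2$, there are $v\leq w$ in $S_n$ such that $\Spec R_{v,w}$ has a component of multiplicity $N_r$ supported on a linear space.
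\item[(2)] For $n=2r^2+3r-2$, there are $v\leq w$ in $S_n$ such that the tangent cone has an equation of degree at least $rN_r$. This degree is at least $n^{(1/4-o(1))n}$.
\item[(3)] For $n=8(r^2+r-1)$, there is $w\in S_n$ such that the tangent cone of $X_w$ at $e$ has an equation of degree at least $rN_r$.
\end{itemize}
\end{thm}
\pf (1) Take the pair of Proposition \ref{slice} with $m=r^2-1$ and $k_j=2j$. Let $\mathbb{K}=\C(\ba,\bb)$. By Lemma \ref{count}, $\mathbb{K}[\bc]/I\mathbb{K}[\bc]$ has dimension $N_r$ over $\mathbb{K}$. By Lemma \ref{top}, its associated graded ring for the degree filtration is $\mathbb{K}[\bc]/\low(I)\mathbb{K}[\bc]$. The latter is therefore a graded Artinian ring of length $N_r$. It is the local ring of $\Spec\C[\ba,\bb,\bc]/\low(I)$ at the generic point of $\{\bc=0\}$.

(2) Take the pair of Proposition \ref{slice} with
\begin{equation}\label{data}
m=r^2,\qquad k_j=2j\ \ (j<m),\qquad k_m=k_{m-1}+r.
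\end{equation}
The zero set of $I$ has dimension $\dim\C[\ba,\bb]-1$, so $I\cap\C[\ba,\bb]\neq 0$. We claim that every non-zero $F$ in this ideal has degree at least $rN_r$.

Let $\ba''$ and $\bb''$ be the last $r\times r$ blocks of $\ba$ and $\bb$. Give general values to all variables outside $\bb''$. Then $\ba''$ is invertible, and $F$ becomes a non-zero polynomial in $\bb''$. By Lemma \ref{count}, the equations with $j<m$ have distinct solutions $\gamma_1,\ldots,\gamma_{N_r}$. So $F$ vanishes on each of the hypersurfaces
$$\det(\gamma_i-x_{m-1}-\bb''\ba'')=0.$$
These are irreducible of degree $r$. Each has exactly one point of multiplicity $r$, and these points are distinct. Hence the hypersurfaces are distinct, and the claim follows.

By Lemma \ref{top}, $I\cap\C[\ba,\bb]$ is the part of $\low(I)$ of degree zero in $\bc$. So a non-zero element of least degree in it is a minimal generator of $\low(I)$. The asymptotic bound follows from \eqref{growth}.

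(3) Take $w$ from Proposition \ref{identity} with the data \eqref{data}. By dimension, $J\cap\C[\ba,\bb,\bz]\neq 0$. Let $F$ be a non-zero element of this ideal. Give $\bz$ a general value $z_-z_+$, where $z_-$ and $z_+$ are invertible, lower and upper triangular respectively. The substitution $\ba\mapsto z_-\ba$, $\bb\mapsto\bb z_+$ then turns the generators of $J$ into non-zero multiples of those of $I$. By the claim in (2), $F$ has degree at least $rN_r$.

Hence $\low(J)$ has a minimal generator of weight at least $rN_r$. It remains minimal after the graded free extension to $P'$. \qed

\begin{ex}{\rm
For $r=2$, we have $N_2=2$, the number of lines meeting four general lines in $\PP^3$. So for
$$v=(2,1,8,7,6,5,4,3,10,9),\qquad w=(10,8,9,6,7,4,5,2,3,1),$$
the tangent cone of $X_w$ at $v$ has a double component.}
\end{ex}

\subsection{Graded Demazure characters}
Finally, we return to the formula \eqref{support}.

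\begin{cor}\label{nosupport}
Let $w$ be as in Theorem \ref{large} {\rm (3)}. Then
$$\ch_q\U_w\cdot\prod_{\alpha>0}(1-qe^{-\alpha})$$
has degree at least $rN_r$ in $q$. In particular, for $r=4$ and for all large $r$, there is no family $\mathcal{F}$ of sets of positive roots such that $\ch_q\U_w$ equals {\rm (\ref{support})}.
\end{cor}
\pf Grade $\C[M]$ by $T$-weight together with the weight of Section \ref{ideals}. By Section \ref{Demazure} and Proposition \ref{identity}, the product above is obtained from the multigraded polynomial $K(\C[M]/\low(J))$ by changing the signs of the $T$-weights and multiplying by the factors $1-qe^{-\alpha}$ for the positions in $\Gamma$.

The $T$-weight of a monomial records its degree in each row and column of $M$. By \eqref{weights}, the multigrading therefore determines the degree in $\bc$. By Lemma \ref{top}, the terms of degree zero in $\bc$ form $K(A/(J\cap A))$, where $A=\C[\ba,\bb,\bz]$. The non-zero elements of least weight in $J\cap A$ contribute a non-zero term to this polynomial. That weight is at least $rN_r$, by the proof of Theorem \ref{large} (3).

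On the other hand, multiplying \eqref{support} by $\prod_{\alpha>0}(1-qe^{-\alpha})$ gives a polynomial of degree at most $\binom{n}{2}$ in $q$. For $r=4$, we have $rN_r=96096>\binom{152}{2}$. For large $r$, the inequality $rN_r>\binom{n}{2}$ follows from \eqref{growth}. \qed

\begin{rem}{\rm
(1) The permutation $w$ in Proposition \ref{identity} has $m+3$ ascents. So $X_w$ is the preimage of a Schubert variety in a partial flag variety with $m+3$ steps, and the two tangent cones differ by an affine space. The results at $v=e$ therefore hold also for the corresponding generalized Verma modules.

(2) We do not know the least $n$ for which each conjecture fails. The problem of finding a combinatorial rule for the multiplicity $H_{v,w}(1)$ also remains open. By Theorem \ref{main}, such a rule cannot in general be refined by a statistic whose generating function is $H_{v,w}(q)$.}
\end{rem}

\end{document}
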